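\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmprime}{Theorem 1$'$}

\def\bbf{\mathbb{F}}
\def\bbz{\mathbb{Z}}
\def\gfr{\mathfrak{g}}
\def\hfr{\mathfrak{h}}
\def\kfr{\mathfrak{k}}
\def\tfr{\mathfrak{t}}
\def\nfr{\mathfrak{n}}
\def\ifr{\mathfrak{i}}
\def\jfr{\mathfrak{j}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Spin{Spin}

\begin{document}
\title[Chevalley's theorem with irreducible representations]{Chevalley's theorem with irreducible representations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

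\begin{abstract}
We prove that, in odd characteristic, every proper closed subgroup of a connected semisimple group stabilizes a line in a non-trivial irreducible representation, and that this is false in characteristic two. This settles a question raised by Longo and Salehi Golsefidy in their work on super-approximation.

In more detail, let $G$ be a connected reductive group over an algebraically closed field of odd characteristic. We show that a proper closed subgroup with reductive identity component fixes a non-zero vector in a non-trivial irreducible representation of $G$. We deduce that every $G$-completely reducible subgroup has finite index in the stabilizer of a line in a completely reducible representation. The proofs of these two statements use no classification of subgroups. They follow the eigenvalues of a Casimir operator along an Artin--Schreier curve.
\end{abstract}

\maketitle
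\tableofcontents

\section{Introduction}

\subsection{The main results}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, and let $H$ be a proper closed subgroup. By a theorem of Chevalley, $H$ is the stabilizer of a line in some representation $V$ of $G$. In characteristic zero one can project this line to the irreducible summands of $V$. In characteristic $p$ there may be no such summands, and the composition factor in which the line first appears may be trivial. So it is not clear that the irreducible representations of $G$ detect $H$ at all.

Our main theorem says that they do when $p$ is odd.

\begin{thm}\label{t:vector}
Suppose $p$ is odd. Let $G$ be a connected reductive group, and let $H$ be a proper closed subgroup whose identity component is reductive. Then $H$ fixes a non-zero vector in a non-trivial irreducible representation of $G$.
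\end{thm}

A non-zero $H$-fixed vector in an irreducible representation $L$ embeds $L^*$ in $k[G/H]$ by matrix coefficients. Conversely, if $E$ is an irreducible submodule of $k[G/H]$, then evaluation at the base point is a non-zero $H$-fixed vector of $E^*$. Hence Theorem~\ref{t:vector} can be restated as follows.

\begin{thmprime}
Under the hypotheses of Theorem~\ref{t:vector}, the coordinate ring $k[G/H]$ has a non-trivial irreducible $G$-submodule.
\end{thmprime}

For arbitrary subgroups we get stable lines, and the hypothesis on $p$ is sharp.

\begin{thm}\label{t:line}
Let $G$ be a connected semisimple group.
\begin{enumerate}
\item If $p$ is odd, then every proper closed subgroup of $G$ stabilizes a line in a non-trivial irreducible representation of $G$.
\item If $p$ is odd and $G$ is almost simple, then finitely many such representations suffice for all the proper closed subgroups of positive dimension.
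\item If $p=2$, then the conclusion of part (1) fails for the normalizer of a maximal torus in $\SL_2$, and for the connected subgroup $\Sp_2\times\Sp_2$ of $\Sp_4$.
\end{enumerate}
\end{thm}

Following Serre~\cite{Ser}, a closed subgroup $H$ is called {\em $G$-completely reducible} if every parabolic subgroup that contains $H$ has a Levi subgroup that contains $H$. For these subgroups we recover, up to finite index, the form that Chevalley's theorem has in characteristic zero.

\begin{thm}\label{t:chevalley}
Suppose $p$ is odd. Let $G$ be a connected reductive group, and let $H$ be a $G$-completely reducible subgroup. Then there is a line in a completely reducible representation of $G$ whose stabilizer contains $H$ as a subgroup of finite index.
\end{thm}

\subsection{Where the question comes from and what is left open}
To prove that the congruence quotients of a Zariski-dense subgroup of $G$ are expanders, one has to show that a random walk quickly leaves every proper algebraic subgroup. Salehi Golsefidy and Varj\'u~\cite{SGV} do this by a ping-pong argument in finitely many irreducible representations, together with some affine representations.

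For an almost simple group in characteristic zero the irreducible representations are enough. In positive characteristic, Longo and Salehi Golsefidy had to use affine representations even for almost simple groups \cite[Proposition 28]{LSG}. They asked whether this is necessary: does every proper subgroup of positive dimension stabilize a line in a non-trivial irreducible representation \cite[Question 29]{LSG}? Theorem~\ref{t:line} answers this for every $p$. For odd $p$, and in particular in the range $p>5$ of their main theorem, the affine representations can be deleted from their proposition. For $p=2$ they cannot.

The central problem posed in \cite{LSG} is their Conjecture 4, on super-approximation over an arbitrary finitely generated integral domain. This note falls short of that conjecture, and of the related uniform expansion conjecture of Breuillard (see \cite{BB2}). It settles a structural question and proves no new spectral gap. It also leaves the following open.

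\begin{question}
For odd $p$, is every closed subgroup of $G$ exactly the stabilizer of a line in a completely reducible representation? For $p=2$, which pairs $(G,H)$ violate Theorem~\ref{t:line}(1)?
\end{question}

\subsection{Closest earlier results}
It is observed in \cite[Section 3.2]{LSG} that the answer to their question is affirmative when $p$ is large compared with $\dim G$, since the exterior powers of the adjoint representation are then completely reducible. Becker and Breuillard~\cite{BB1} meet the same issue in their proof of uniform spectral gaps for quasi-regular representations. They use irreducible representations in characteristic zero and modify the argument in characteristic $p$. We know of no earlier answer when $p$ is small compared with the rank.

Our tools are classical. Reduced enveloping algebras and their highest weights go back to Kac and Weisfeiler (see \cite{KW,Jan2}). The Artin--Schreier equation that links a highest weight to a $p$-character underlies Veldkamp's description of the center of the enveloping algebra~\cite{Vel}; see also \cite{BR}. In characteristic zero, the relation between the weights of $k[G/H]$ and the annihilator of $\Lie H$ is a theme of Knop's work~\cite{Kno}. Proposition~\ref{p:casimir} can be viewed as a modular substitute for a small part of that theory.

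\subsection{Notation}
All groups are reduced and are identified with their groups of $k$-points. Representations of algebraic groups are rational, and they are finite-dimensional except for coordinate rings. The identity component of $H$ is $H^\circ$, the center of $G$ is $Z(G)$, and Lie algebras are denoted by the corresponding gothic letters. The trivial group counts as reductive.

Given a maximal torus $T$ in a Borel subgroup of $G$, we write $\Phi(G)$ for the set of roots, $e_\alpha$ for a root vector, and $\nfr$ for the span of the $e_\alpha$ with $\alpha>0$. The irreducible representation of highest weight $\lambda$ is $L(\lambda)$. The representation $V^{[r]}$ is obtained from $V$ by raising the matrix entries to the power $p^r$. A vector or a line in $V$ gives one in $V^{[r]}$ with the same stabilizer.

The enveloping algebra of $\gfr$ is $U(\gfr)$, its restricted enveloping algebra is $u(\gfr)$, and its $p$-operation is $y\mapsto y^{[p]}$. We use the following known facts.
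\begin{enumerate}
\item[(F1)] If $H^\circ$ is reductive, then $G/H$ is affine~\cite{Ric}. Consequently every representation of $H$ embeds in the restriction of a representation of $G$~\cite{BHM}.
\item[(F2)] (Borel--Tits) For every connected closed unipotent subgroup $U$ of $G$ there is a parabolic subgroup $P$ with $U\subseteq R_u(P)$ and $N_G(U)\subseteq P$ \cite[Section 30.3]{Hum}.
\item[(F3)] (Steinberg) If $\langle\lambda,\alpha^\vee\rangle<p^r$ for all simple roots $\alpha$, then $L(\lambda)\otimes L(\mu)^{[r]}$ is irreducible for every dominant $\mu$ \cite[II.3.16]{Jan1}.
\end{enumerate}

\subsection{Outline of the proof and the contrast with characteristic zero}
Suppose $G$ is almost simple and all the irreducible submodules of $k[G/H]$ are trivial. A Casimir operator $\Omega$ commutes with $G$, so it is then locally nilpotent on $k[G/H]$. In characteristic zero complete reducibility would force $\Omega$ to vanish. In characteristic $p$ it need not vanish, and a second order operator can be nilpotent. An example is the Laplacian of an affine space.

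We therefore deform the space of distributions at the base point of $G/H$. For a linear form $\chi$ on $\gfr$ that vanishes on $\hfr$, we build a family of $\gfr$-modules over the affine line whose $p$-characters are the multiples of $\chi$. The highest weights in this family are parametrized by an Artin--Schreier cover of the line, and this cover is irreducible. So a single eigenvalue of $\Omega$ on the generic fiber produces eigenvalues on the special fiber that are indexed by a whole affine space over $\bbf_p$. They are the values of a quadratic polynomial. For odd $p$ they can all vanish only if $\chi$ is isotropic. This is done in Section~\ref{s:casimir}.

It follows that $\hfr$ contains its own orthogonal complement. In Section~\ref{s:coisotropic} we show that a proper reductive subgroup cannot have this property, with one exception in characteristic three. That exception, and the group of type $G_2$ in characteristic three, are treated in Section~\ref{s:vector}.

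\section{Twisted tensor products}

In this section we record some consequences of (F3), and we give the examples in characteristic two.

\subsection{From lines to vectors}

\begin{lem}\label{l:twist}
Let $G$ be a connected reductive group, and let $H$ be a closed subgroup.
\begin{enumerate}
\item Suppose $H$ stabilizes a line in an irreducible representation $L$ with $\dim L>1$, and acts on this line through a finite group. Then $H$ fixes a non-zero vector in a non-trivial irreducible representation of $G$.
\item Suppose $Z(G)\subseteq H$, and $H$ fixes a non-zero vector in a non-trivial irreducible representation of $G$. Then the image of $H$ in the adjoint group of $G$ fixes a non-zero vector in a non-trivial irreducible representation of the adjoint group.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $H$ acts on the line by a character $\psi$ of finite order $m$, and $m$ is prime to $p$. Choose a large $r$ with $p^r\equiv1\pmod m$. By (F3),
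\[
L\otimes L^{[r]}\otimes\cdots\otimes L^{[(m-1)r]}
\]
is irreducible. The group $H$ acts on the product of the corresponding lines by $\psi^m=1$.

(2) Let $L(\lambda)$ be the representation. The center acts on it by scalars and fixes a non-zero vector, so $\lambda$ is trivial on the group of points $Z(G)=\bigcap_\alpha\ker\alpha$. Hence $p^r\lambda$ lies in the root lattice for some $r$. Then $L(\lambda)^{[r]}=L(p^r\lambda)$ is a representation of the adjoint group, and it has the required vector.
\end{proof}

\subsection{Characteristic two: proof of Theorem~\ref{t:line}(3)}
Let $p=2$, let $G$ be $\SL_2$ or $\Sp_4$, and let $\Lambda$ be the weight lattice. The only non-trivial restricted irreducible representation of $\SL_2$ has the weights $\pm1$ in $\Lambda=\bbz$. For $\Sp_4$ we have $\Lambda=\bbz^2$, and there are three such representations. The first has the weights $(\pm1,0)$ and $(0,\pm1)$, the second has the weights $(\pm1,\pm1)$, and the third is their tensor product. In no case does a weight lie in $2\Lambda$.

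By (F3), a non-trivial irreducible representation has the form $(L_0\otimes L_1^{[1]})^{[i]}$, where $L_0$ is restricted and non-trivial. Its weights are $2^i(\mu_0+2\mu_1)$ with $\mu_0\notin2\Lambda$. So zero is not a weight.

A line stabilized by the normalizer of a maximal torus of $\SL_2$ has a weight that is invariant under the Weyl group, and this weight is zero. The group $\Sp_2\times\Sp_2$ is perfect and contains a maximal torus of $\Sp_4$, so a line that it stabilizes also has weight zero. Hence neither line exists in a non-trivial irreducible representation. \qed

\section{A deformation of the Casimir operator}\label{s:casimir}

{\bf Standing assumptions.} From now on $p$ is odd and $G$ is connected and reductive.

\subsection{The Casimir operator and its symbol}
Let $\omega\in\gfr\otimes\gfr$ be a symmetric $G$-invariant tensor. Let $\Omega\in U(\gfr)$ be its image under multiplication, and define a quadratic form on $\gfr^*$ by
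\[
Q(\chi):=(\chi\otimes\chi)(\omega).
\]
The element $\Omega$ acts on every representation of $G$ as a $G$-endomorphism, and it kills the trivial representation. The goal of this section is the following.

\begin{prop}\label{p:casimir}
Let $H$ be a closed subgroup of $G$ with $H^\circ$ reductive. Suppose that all the irreducible submodules of $k[G/H]$ are trivial. Then $Q(\chi)=0$ for every $\chi\in\gfr^*$ that vanishes on $\hfr$.
\end{prop}

We need a lemma of Kac and Weisfeiler~\cite{KW}. Its proof is short for odd $p$, and we include it.

\begin{lem}\label{l:borel}
For every $\chi\in\gfr^*$ there is a Borel subgroup for which $\chi(\nfr)=0$.
\end{lem}
\begin{proof}
Fix a Borel subgroup $B\supseteq T$, and let $N\subseteq\gfr^*$ be the annihilator of $\nfr$. Since $N$ is $B$-stable and $G/B$ is complete, $G\cdot N$ is closed.

As $p$ is odd, $[e_\alpha,e_{-\alpha}]\neq0$ for every root $\alpha$. Choose $\chi_0\in N$ that vanishes on all the root spaces and on none of these brackets. Then $e_{-\alpha}\cdot\chi_0$ is non-zero on $e_\alpha$ and vanishes on the other root vectors. Hence $\gfr\cdot\chi_0+N=\gfr^*$. So the map $G\times N\to\gfr^*$ has surjective differential at $(1,\chi_0)$, and $G\cdot N$ is dense. Therefore $G\cdot N=\gfr^*$.
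\end{proof}

For the rest of this section $H$ satisfies the hypotheses of Proposition~\ref{p:casimir}, and $\chi$ is a fixed linear form that vanishes on $\hfr$. Let $y_1,\dots,y_m$ be a basis of a complement of $\hfr$ in $\gfr$. Put $I:=\{0,\dots,p-1\}^m$. For $a\in I$ write $y^a:=y_1^{a_1}\cdots y_m^{a_m}$ and $|a|:=\sum_i a_i$.

\subsection{The special fiber}
Let $M_0:=u(\gfr)/u(\gfr)\hfr$. By the Poincar\'e--Birkhoff--Witt theorem, the $y^a$ with $a\in I$ form a basis of $M_0$.

\begin{lem}\label{l:special}
The operator $\Omega$ is nilpotent on $M_0$.
\end{lem}
\begin{proof}
Let $X:=G/H$, with base point $o$. By (F1), $X$ is affine. The ring $k[X]$ is a union of finite-dimensional $G$-submodules, so it is the sum of the generalized eigenspaces of $\Omega$. A non-zero generalized eigenspace is a $G$-submodule and contains an irreducible submodule. That submodule is trivial, so the eigenvalue is zero. Thus $\Omega$ is locally nilpotent on $k[X]$.

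The dual space $k[X]^*$ is a restricted $\gfr$-module, and the evaluation $\delta$ at $o$ is killed by $\hfr$. So there is a $\gfr$-homomorphism $\iota:M_0\to k[X]^*$ with $\iota(1)=\delta$.

The $y_i$ act on $k[X]$ by derivations and give a basis of $T_oX=\gfr/\hfr$. Choose $f_1,\dots,f_m\in k[X]$ that vanish at $o$, with $(y_if_j)(o)$ equal to $1$ if $i=j$ and to $0$ otherwise. For $a,b\in I$ with $|a|\le|b|$, the Leibniz rule gives
\[
(y^a\delta)(f^b)=\begin{cases}\pm\, a_1!\cdots a_m!&\text{if }a=b,\\ 0&\text{if }a\neq b.\end{cases}
\]
Hence the matrix $\big((y^a\delta)(f^b)\big)_{a,b\in I}$ is invertible. In other words, if $\xi\in M_0$ and $\iota(\xi)$ vanishes on all the $f^b$, then $\xi=0$.

Choose $N$ such that $\Omega^Nf^b=0$ for all $b\in I$. Since $\omega$ is symmetric, $\Omega$ acts on $k[X]^*$ by the transpose of its action on $k[X]$. So for all $\xi\in M_0$ and $b\in I$ we have
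\[
\iota(\Omega^N\xi)(f^b)=\iota(\xi)(\Omega^Nf^b)=0.
\]
Therefore $\Omega^N\xi=0$.
\end{proof}

\subsection{A family of modules over the affine line}
The elements $y^p-y^{[p]}$ are central in $U(\gfr)$ and depend $p$-semilinearly on $y$. As $y$ runs over a basis of $\gfr$, they freely generate a polynomial ring. The algebra $U(\gfr)$ is free over this ring, with a basis given by the ordered monomials whose exponents are less than $p$ (see \cite{Jan2}). Let $t$ be a variable, and put
\[
\mathcal U:=\big(k[t]\otimes U(\gfr)\big)\big/\big(y^p-y^{[p]}-t\,\chi(y)^p\ :\ y\in\gfr\big).
\]
The same monomials form a basis of $\mathcal U$ over $k[t]$. Since $\chi(\hfr)=0$, the subalgebra generated by $\hfr$ over $k[t]$ is $k[t]\otimes u(\hfr)$. The $y^a$ with $a\in I$ form a basis of $\mathcal U$ as a right module over this subalgebra. Hence
\[
M:=\mathcal U/\mathcal U\hfr
\]
is a free $k[t]$-module of rank $p^m$, and $M/tM=M_0$. Let $P(t,z)\in k[t,z]$ be the characteristic polynomial of $\Omega$ on $M$. By Lemma~\ref{l:special},
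\begin{equation}\label{e:special}
P(0,z)=z^{p^m}.
\end{equation}

By Lemma~\ref{l:borel}, we can choose $T$ and the Borel subgroup so that $\chi(\nfr)=0$. Since $\omega$ is symmetric and $T$-invariant,
\[
\omega=\omega_0+\sum_{\alpha>0}c_\alpha(e_\alpha\otimes e_{-\alpha}+e_{-\alpha}\otimes e_\alpha)
\]
for some $\omega_0\in\tfr\otimes\tfr$ and $c_\alpha\in k$. Let $Q_0$ be the quadratic form on $\tfr^*$ defined by $\omega_0$. As $\chi(\nfr)=0$, we have
\begin{equation}\label{e:symbol}
Q(\chi)=Q_0(\chi|_\tfr).
\end{equation}
Define a polynomial function on $\tfr^*$, with coefficients in $k$, by
\[
c(\lambda):=Q_0(\lambda)+\sum_{\alpha>0}c_\alpha\lambda([e_\alpha,e_{-\alpha}]).
\]
A basis of the cocharacter lattice of $T$ gives a basis $h_1,\dots,h_n$ of $\tfr$ with $h_i^{[p]}=h_i$. We use it to identify $\tfr^*$ with $k^n$, and we put $\chi_i:=\chi(h_i)$. Let $F$ be an algebraic closure of $k(t)$.

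\begin{lem}\label{l:generic}
There is $\lambda\in F^n$ such that $P(t,c(\lambda))=0$ and $\lambda_i^p-\lambda_i=t\chi_i^p$ for every $i$.
\end{lem}
\begin{proof}
Let $M_F:=F\otimes_{k[t]}M$. For $y\in\nfr$, the operators $y^p$ and $y^{[p]}$ agree on $M_F$. So $\nfr$ acts by nilpotent operators, and by Engel's theorem it annihilates a non-zero subspace. The full subspace annihilated by $\nfr$ is stable under the commutative algebra $\tfr$. Hence there are $0\neq w\in M_F$ and $\lambda\in F^n$ with $\nfr w=0$ and $h_iw=\lambda_iw$.

The defining relations of $\mathcal U$ give $\lambda_i^p-\lambda_i=t\chi_i^p$. For $\alpha>0$ we have $e_{-\alpha}e_\alpha w=0$ and $e_\alpha e_{-\alpha}w=[e_\alpha,e_{-\alpha}]w$. Thus $\Omega w=c(\lambda)w$, and so $P(t,c(\lambda))=0$.
\end{proof}

\subsection{An Artin--Schreier curve: proof of Proposition~\ref{p:casimir}}
Let $b_1,\dots,b_s$ be a basis of the $\bbf_p$-span of $\chi_1,\dots,\chi_n$ in $k$. Then
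\begin{equation}\label{e:chi}
\chi|_\tfr=\sum_{j=1}^sb_jv_j\qquad\text{for some }v_1,\dots,v_s\in\bbf_p^n.
\end{equation}
Let $V$ be the $\bbf_p$-span of the $v_j$.

{\bf Step 1.} (Parametrizing the weight) Choose $\tau_j\in F$ with $\tau_j^p-\tau_j=tb_j^p$. The vector $\sum_j\tau_jv_j$ satisfies the same $n$ Artin--Schreier equations as the vector $\lambda$ of Lemma~\ref{l:generic}. Hence $\lambda=\lambda^0+\sum_j\tau_jv_j$ for some $\lambda^0\in\bbf_p^n$. So in the ring $E:=k[t,\tau_1,\dots,\tau_s]$ we have
\begin{equation}\label{e:identity}
P\Big(t,\,c\big(\lambda^0+\textstyle\sum_j\tau_jv_j\big)\Big)=0.
\end{equation}

{\bf Step 2.} (The curve is irreducible) A non-trivial $\bbf_p$-linear combination of the $tb_j^p$ is a non-zero multiple of $t$, so it has a simple pole at infinity. For $f\in k(t)$, every pole of $f^p-f$ has order divisible by $p$. Hence the $tb_j^p$ are linearly independent over $\bbf_p$ modulo $\{f^p-f: f\in k(t)\}$. By Artin--Schreier theory, $k(t,\tau_1,\dots,\tau_s)$ has degree $p^s$ over $k(t)$.

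Consider the surjection
\[
k[t,Y_1,\dots,Y_s]/(Y_j^p-Y_j-tb_j^p:1\le j\le s)\longrightarrow E,\qquad Y_j\mapsto\tau_j.
\]
Its source is free of rank $p^s$ over $k[t]$, and its target has rank $p^s$. So it is an isomorphism. In particular, for every $(m_1,\dots,m_s)\in\bbf_p^s$ there is a $k$-algebra homomorphism $E\to k$ with $t\mapsto0$ and $\tau_j\mapsto m_j$.

{\bf Step 3.} (Specialization) Apply these homomorphisms to \eqref{e:identity}. By \eqref{e:special} we get $c(\lambda^0+v)=0$ for all $v\in V$. Therefore
\[
2Q_0(v)=c(\lambda^0+v)+c(\lambda^0-v)-2c(\lambda^0)=0\qquad\text{for all }v\in V.
\]
Since $p$ is odd, $Q_0$ vanishes on $V$. As $V$ is closed under addition, the polar form of $Q_0$ vanishes on $V\times V$. Hence $Q_0$ vanishes on the $k$-span of $V$. By \eqref{e:symbol} and \eqref{e:chi} we conclude that $Q(\chi)=0$. \qed

\section{Coisotropic reductive subgroups}\label{s:coisotropic}

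In this section we show that the conclusion of Proposition~\ref{p:casimir} is almost never possible when $Q$ is non-degenerate.

\subsection{Invariant forms}

\begin{lem}\label{l:form}
Let $G$ be a simple group of adjoint type. If $p=3$, assume that $G$ is not of type $G_2$. Then $G$ is the adjoint group of a connected reductive group $\wt G$ whose Lie algebra has a non-degenerate invariant symmetric bilinear form.
\end{lem}
\begin{proof}
For the classical types take $\GL_n$, $\SO_n$ or $\Sp_{2n}$, with the trace form of the natural representation. It is non-degenerate since $p$ is odd.

For the types $G_2$, $F_4$, $E_7$ and $E_8$ take the simply connected group. Its Chevalley $\bbz$-form has an integral invariant form for which the short coroots have square length $2$ (see \cite{GN}). On the coroot lattice this form has determinant $3$, $4$, $2$ and $1$, respectively. It pairs $e_\alpha$ with $e_{-\alpha}$ to $\pm1$, except for the short roots of $F_4$ and $G_2$, where the values are $\pm2$ and $\pm3$. So its reduction modulo $p$ is non-degenerate under our assumptions.

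For the type $E_6$ take a Levi subgroup of that type in $E_7$. Its Lie algebra is the zero weight space of a torus, so the form of $E_7$ stays non-degenerate on it.
\end{proof}

\subsection{Comparing the two root systems}

\begin{prop}\label{p:coisotropic}
Suppose $\Phi(G)$ is irreducible and $\gfr$ has a non-degenerate invariant symmetric bilinear form. Let $K$ be a proper connected reductive subgroup that contains $Z(G)^\circ$, and suppose that $\kfr^\perp\subseteq\kfr$. Then $p=3$, the root system of $K$ is of type $G_2$, and $\Phi(G)$ is of type $B_3$ or $C_3$.
\end{prop}
\begin{proof}
Put $\ifr:=\kfr^\perp$. It is a $K$-submodule of $\kfr$. Let $S\subseteq T$ be maximal tori of $K$ and $G$. In this proof a subscript $\beta$ denotes a weight space for $S$. The form pairs $\gfr_\beta$ perfectly with $\gfr_{-\beta}$, so
\begin{equation}\label{e:mult}
\dim\gfr_\beta=\dim\kfr_{-\beta}+\dim\ifr_\beta.
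\end{equation}

{\bf Claim 1.} {\em Restriction to $S$ is a surjective map $r:\Phi(G)\to\Phi(K)$.}

Suppose a root $\alpha$ of $G$ is trivial on $S$. Then $e_\alpha$ is orthogonal to $\tfr$ and to every $\kfr_\beta$ with $\beta\ne0$. So $e_\alpha\in\ifr_0\subseteq\kfr_0=\Lie S$, which is absurd. If $\beta\neq0$ is not a root of $K$, then $\gfr_\beta=0$ by \eqref{e:mult}. Hence $r$ takes values in $\Phi(K)$. It is onto because $\kfr\subseteq\gfr$.

Choose a cocharacter of $S$ that is orthogonal to no root of $K$. It defines positive systems in $\Phi(G)$ and $\Phi(K)$, and $r$ preserves positivity.

{\bf Claim 2.} {\em The system $\Phi(K)$ is irreducible, and $\ifr_\theta=0$ for its highest root $\theta$.}

If $\alpha$ and $\alpha'$ are adjacent simple roots of $G$, then $r(\alpha)+r(\alpha')$ is a root of $K$. So $r(\alpha)$ and $r(\alpha')$ lie in the same irreducible component. Since the Dynkin diagram of $G$ is connected, $r(\Phi(G))$ lies in the span of a single component. By Claim 1, $\Phi(K)$ is irreducible.

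Suppose $r(\alpha)=\theta$. For a simple root $\gamma$ of $G$, the sum $\alpha+\gamma$ is not a root, because $\theta+r(\gamma)$ is not a root. The only positive root with this property is the highest root of $G$. Hence $\dim\gfr_\theta=1$, and \eqref{e:mult} gives $\ifr_\theta=0$.

{\bf Claim 3.} {\em We have $\ifr_\beta\neq0$ for some root $\beta$ of $K$.}

Otherwise $r$ is bijective by \eqref{e:mult}. Then the unipotent radicals of two opposite Borel subgroups of $K$ have dimension $|\Phi(G)|/2$. So they are the unipotent radicals of two Borel subgroups of $G$. They intersect trivially, so these Borel subgroups are opposite, and the two radicals generate $[G,G]$. Since $Z(G)^\circ\subseteq K$, we get $K=G$. This is a contradiction.

The Weyl group of $K$ is transitive on the roots of each length. By Claims 2 and 3, $\Phi(K)$ has two root lengths, and $\ifr$ contains all the short root spaces of $\kfr$ and none of the long ones. Choose short roots $\beta$ and $\beta'$ whose sum is a long root. The corresponding structure constant is $\pm2$ in the types $B$, $C$ and $F_4$, and it is $\pm3$ in the type $G_2$. It must vanish in $k$, because $\ifr$ is an ideal of $\kfr$. Hence $p=3$ and $\Phi(K)$ is of type $G_2$. By \eqref{e:mult}, $G$ has $6+2\cdot6=18$ roots. So $\Phi(G)$ is of type $B_3$ or $C_3$.
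\end{proof}

\section{Fixed vectors: proof of Theorem~\ref{t:vector}}\label{s:vector}

Throughout this section $H$ is a proper closed subgroup of $G$ and $H^\circ$ is reductive.

\subsection{Simple groups with a non-degenerate form}\label{ss:simple}
Suppose $G$ is simple and adjoint, and that it is not of type $G_2$ if $p=3$. Let $\wt G$ be as in Lemma~\ref{l:form}, let $\wt H$ be the preimage of $H$, and put $K:=\wt H^\circ$. Then $K$ is a proper connected reductive subgroup of $\wt G$ that contains $Z(\wt G)^\circ$.

If $k[\wt G/\wt H]$ has a non-trivial irreducible submodule, we are done by Lemma~\ref{l:twist}(2). Otherwise apply Proposition~\ref{p:casimir} to the tensor $\omega$ that is dual to the invariant form. It shows that every vector of $\kfr^\perp$ is isotropic. Since $p$ is odd, $\kfr^\perp\subseteq(\kfr^\perp)^\perp=\kfr$. By Proposition~\ref{p:coisotropic}, $p=3$, the group $K$ is of type $G_2$, and $\wt G$ is $\SO_7$ or $\Sp_6$.

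In characteristic three, a non-trivial irreducible representation of a group of type $G_2$ has dimension $7$ or dimension at least $27$ (see \cite{Lub} and (F3)). This excludes $\Sp_6$. So $G=\SO_7$. Let $H_1$ be the preimage of $H$ in $\Spin_7$. The spin representation $W$ is irreducible and self-dual, and it has dimension $8$. The group $H_1^\circ$ is of type $G_2$ and acts non-trivially on $W$, so its composition factors have dimensions $7$ and $1$.

The trivial factor is a submodule or a quotient of $W$, and by self-duality it is a submodule. Thus the $H_1^\circ$-fixed vectors form a line. The group $H_1$ stabilizes this line and acts on it through $H_1/H_1^\circ$. Parts (1) and (2) of Lemma~\ref{l:twist} now give the theorem for $H$.

\subsection{The type $G_2$ in characteristic three}\label{ss:g2}
Here we use two features of $G$ (see \cite[Sections 10 and 12]{Ste}). First, $G$ has a bijective endomorphism $\sigma$ that sends long root subgroups to short root subgroups, and vice versa. Second, $\gfr$ has an irreducible $G$-submodule $\jfr$ of dimension $7$. For every maximal torus $T$, it is the sum of the six short root spaces and a line in $\tfr$.

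The module $\jfr$ is self-dual of odd dimension, so it has a non-degenerate invariant symmetric form. Let $\omega\in\jfr\otimes\jfr$ be the dual tensor. Then $Q(\chi)=q(\chi|_\jfr)$ for a non-degenerate quadratic form $q$ on $\jfr^*$.

Suppose the theorem fails for $H$. The restrictions to $\jfr$ of the linear forms that vanish on $\hfr$ fill the annihilator of $\hfr\cap\jfr$ in $\jfr^*$. By Proposition~\ref{p:casimir}, $q$ vanishes on this annihilator, so it has dimension at most $3$. Hence $\dim(\hfr\cap\jfr)\ge4$.

A connected reductive group of rank at most one has dimension at most $3$. So $H^\circ$ contains a maximal torus $T$ of $G$, and its root subgroups are root subgroups of $G$. Since $\dim(\hfr\cap\jfr)\geq4$, it has two non-proportional short roots. Reflecting these in each other, we see that $H$ contains all the short root subgroups relative to $T$.

The theorem also fails for $\sigma(H)$, because the pull-back by $\sigma$ of a non-trivial irreducible representation is non-trivial and irreducible. By the same argument, $\sigma(H)$ contains all the short root subgroups relative to $\sigma(T)$. So $H$ contains all the long root subgroups relative to $T$. Hence $H=G$, which is a contradiction.

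\subsection{The general case}
If $H[G,G]\neq G$, then $H$ lies in the kernel of a non-trivial character of $G$, and we are done. So assume that $H[G,G]=G$.

Write the adjoint group of $G$ as a product $G_1\times\cdots\times G_l$ of simple adjoint groups, and let $\overline H$ be the image of $H$. If $\overline H$ were the whole product, we would have $G=HZ(G)$. This gives $[G,G]\subseteq H$ and then $H=G$. So $\overline H$ is a proper subgroup. If its projection to some $G_i$ is proper, we apply Section~\ref{ss:simple} or Section~\ref{ss:g2} to that projection and pull the representation back to $G$.

Suppose then that all these projections are onto. The $G_i$ are non-abelian and simple as abstract groups. A proper subgroup of their product that maps onto every factor has a proper image $D$ in some $G_i\times G_j$, and by Goursat's lemma $D$ is the graph of an abstract isomorphism. The closed subgroup $D$ is infinite and abstractly simple, so it is connected and semisimple. The two projections of $D$ are bijective isogenies.

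Fix a maximal torus of $D$ inside a Borel subgroup, and use their images in $G_i$ and $G_j$. The character lattices of $G_i$ and $G_j$ pull back to subgroups of finite index in that of $D$, and the dominant chambers correspond. Choose a non-zero dominant weight of $D$ that lies in both subgroups. It gives non-trivial irreducible representations $L_i$ of $G_i$ and $L_j$ of $G_j$. Their pull-backs to $D$ are irreducible with the same highest weight, so they are isomorphic. Hence the non-trivial irreducible representation $L_i\otimes L_j^*$ of $G_i\times G_j$ has a non-zero $D$-fixed vector. Its pull-back to $G$ has the required property. \qed

\section{Stable lines: proofs of Theorems~\ref{t:line} and~\ref{t:chevalley}}

We use the standard fact that every parabolic subgroup is the stabilizer of the highest weight line in an irreducible representation. This representation is non-trivial when the parabolic subgroup is proper.

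\subsection{Arbitrary subgroups: finishing the proof of Theorem~\ref{t:line}}
(1) Let $H$ be a proper closed subgroup. If $H^\circ$ is reductive, apply Theorem~\ref{t:vector}. Otherwise $H$ normalizes the non-trivial group $R_u(H^\circ)$. By (F2) it lies in a proper parabolic subgroup, and so it stabilizes a line as required.

(2) Let $H$ be a proper closed subgroup of positive dimension. Choose a proper closed subgroup $M\supseteq H$ of the largest possible dimension. Since $G$ is almost simple, $N_G(M^\circ)$ is proper. Every proper closed subgroup that contains $N_G(M^\circ)$ has identity component $M^\circ$, and so it equals $N_G(M^\circ)$. Thus $H$ lies in a maximal closed subgroup of positive dimension. By Liebeck and Seitz \cite[Corollary 3]{LiS}, $G$ has only finitely many conjugacy classes of such subgroups. Apply part (1) to one member of each class. \qed

\subsection{Completely reducible subgroups: proof of Theorem~\ref{t:chevalley}}
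Let $\mathcal S$ be the set of stabilizers of lines in completely reducible representations of $G$. It contains all the parabolic subgroups. Suppose $\ell\subseteq V$ and $\ell'\subseteq V'$ are two such lines. By (F3), $V\otimes V'^{[r]}$ is completely reducible for large $r$, and the stabilizer of $\ell\otimes\ell'^{[r]}$ is the intersection of the two stabilizers. So $\mathcal S$ is closed under finite intersections. By the descending chain condition, $\mathcal S$ has a smallest member $K$ that contains $H$. We have to show that $\dim K=\dim H$.

{\bf Step 1.} ($K^\circ$ and $H^\circ$ are reductive) By (F2) there is a parabolic subgroup $P\supseteq K$ with $R_u(K^\circ)\subseteq R_u(P)$. The group $H$ lies in a Levi subgroup $C$ of $P$. As $C$ is the intersection of two opposite parabolic subgroups, it belongs to $\mathcal S$. Hence $K\subseteq C$, and so $R_u(K^\circ)\subseteq C\cap R_u(P)=\{1\}$. In the same way, (F2) applied to $R_u(H^\circ)$ shows that $H^\circ$ is reductive.

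{\bf Step 2.} (A vector that separates $H$ from $K^\circ$) Suppose $\dim H<\dim K$, and put $K_1:=HK^\circ$. Restriction of functions identifies $k[K_1/H]$ with $k[K^\circ/(H\cap K^\circ)]$. By Theorem~1$'$, this ring has a non-trivial irreducible $K^\circ$-submodule. The sum of all such submodules is $K_1$-stable, so it contains an irreducible $K_1$-submodule $E$.

Evaluation at the base point is a non-zero $H$-fixed vector $v\in E^*$. As a $K^\circ$-module, $E^*$ is a sum of non-trivial irreducible modules. Hence $K^\circ$ does not fix $v$.

{\bf Step 3.} (Passing to $G$) By (F1), $E^*$ embeds as a $K_1$-module in a representation of $G$. Let $L$ be such a representation of the smallest dimension. Suppose $L$ has a proper non-zero $G$-submodule $L'$. Since $E^*$ is irreducible, it embeds in $L'$ or in $L/L'$, which contradicts the choice of $L$. So $L$ is irreducible.

Now $L\oplus k$ is completely reducible, and the stabilizer of the line spanned by $(v,1)$ is the stabilizer of $v$. This is a member of $\mathcal S$ that contains $H$ and does not contain $K$, which contradicts the choice of $K$. Hence $\dim K=\dim H$, and $H$ has finite index in $K$. \qed

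\end{document}
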